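\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\nph}{\varphi}

\begin{document}

\title[A direct proof of transference]{A direct proof of transference for
Herz-Schur multipliers of dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A bounded continuous function $u$ on a locally compact group $G$ acts on
operators in two ways. It multiplies the coefficient $f$ of a convolution
operator $\int f(r)\lambda_r\,dr$ and, in the form $(s,t)\mapsto u(ts^{-1})$,
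it multiplies the kernel of an integral operator on $L^2(G)$.
M. Bo\.{z}ejko and G. Fendler \cite{bf} showed that the two maps have the same
completely bounded norm. P. Jolissaint \cite{j} later gave a proof based on the
dilation theorem for completely bounded maps.

A. McKee, I. G. Todorov and L. Turowska carried this result over to a
C*-dynamical system $(A,G,\alpha)$, with $A$ separable and $G$ second
countable. The place of $u$ is taken by a measurable family $F$ of completely
bounded maps on $A$. Their main theorem \cite[Theorems 3.8 and 3.18]{mtt}
asserts that the formula
\begin{equation}\label{eq_N}
\cl N(F)(s,t) = \alpha_t^{-1}\circ F(ts^{-1})\circ\alpha_t, \qquad s,t\in G,
\end{equation}
defines an isometry from the Herz-Schur multipliers of the system onto the
invariant Schur $A$-multipliers. The purpose of this note is to give an
elementary proof of that theorem under the same hypotheses.

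The substantial step is to bound the norm of $\cl N(F)$ by that of $F$. The
obstacle is that $F$ is only measurable, and that the map $S_F$ it induces is
given only on the reduced crossed product, which need not contain the operators
$\pi(a)\lambda_t$. In \cite{mtt}, the map $S_F$ is dilated by the
Haagerup-Paulsen-Wittstock Theorem, and the dilation is disintegrated into a
covariant pair. The maps $F(t)$ are then recovered as limits along Dirac
families, which requires a proof that certain coefficient functions agree
almost everywhere with elements of the reduced Fourier-Stieltjes algebra.
Finally, the factorisation criterion for Schur $A$-multipliers is applied. The
same route is followed in \cite{mptt}; an extension of the theory to continuous
multipliers of Fell bundles is given in \cite{he}.

For scalar functions on a discrete group there is a well-known shortcut:
conjugation by the diagonal unitary $(\lambda_t)_{t\in G}$ turns the matrix
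$[k(t,s)I]$ into $[k(t,s)\lambda_{ts^{-1}}]$. It is used by S. Neuwirth and
\'E. Ricard \cite[Lemma 2.4]{nr}, and was adapted to continuous functions on
locally compact groups by M. Caspers and M. de la Salle \cite{cs}. The same
unitary underlies the duality theorem for crossed products, from which McKee
\cite{mckee} deduced transference for actions on von Neumann algebras. His
argument is the closest precursor of ours. It assumes, however, that the
multiplier acts weak* continuously on the von Neumann crossed product, and it
again uses a dilation and Dirac families to find the symbol of the transferred
map.

We conjugate by this unitary too. Our observation is that, with respect to any
orthonormal basis of $L^2(G)$, the matrix entries of a conjugated integral
operator come from explicit functions in $L^1(G,A)$ (Lemma \ref{l_entries}).
On such elements $S_F$ acts by its very definition, and the required inequality
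follows in one line. No dilation, duality theorem, weak* extension or
regularity property of $F$ is needed. The tools are Fubini's Theorem and the
fact that injective *-homomorphisms are isometric.

Section \ref{s_schur} recalls the definition of Schur $A$-multipliers, and
Section \ref{s_tr} proves the theorem (Theorems \ref{th_tr} and \ref{th_inv}).
For the reverse inequality and for surjectivity we use shortened forms of the
truncation and Fubini arguments of \cite{mtt}. Section \ref{s_fact} is a
supplement on which nothing else depends: it contains a short proof of the
factorisation theorem \cite[Theorem 2.6]{mtt}. No result of \cite{mtt} is
assumed.

\medskip

The following notation is used throughout. We let $A$ be a separable
C*-algebra, acting faithfully and non-degenerately on a separable Hilbert space
$H$, and write $CB(A)$ for the space of completely bounded maps on $A$. Linear
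maps defined on $A$ are applied entrywise to $M_m(A)\subseteq\cl B(H^m)$
without change of notation. Tensor products of C*-algebras are spatial, and
inner products are linear in the first variable. Measurable means Borel
measurable; for functions with values in a separable Banach space this is
equivalent to weak measurability. Since $A$ is separable, completing the
measures would only alter our functions on null sets.

\section{Kernels and Schur $A$-multipliers}\label{s_schur}

Let $(X,\mu)$ be a standard measure space, that is, a second countable locally
compact Hausdorff space with a Radon measure, and let $\cl K$ be the algebra of
compact operators on $L^2(X)$. Suppose that $K$ is a separable Hilbert space
and that $k : X\times X\to\cl B(K)$ has measurable matrix coefficients and
square integrable norm. By the Cauchy-Schwarz inequality, the formula
$$\langle T_k\xi,\eta\rangle
= \iint\langle k(y,x)\xi(x),\eta(y)\rangle\,d\mu(x)\,d\mu(y),
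\qquad \xi,\eta\in L^2(X,K),$$
defines an operator $T_k$ with $\|T_k\|\leq\|k\|_2$. Testing on vectors
$v\otimes\xi_0$, with $v\in L^2(X)$ and $\xi_0$ in a countable dense subset of
$K$, shows that $T_k$ determines $k$ almost everywhere.

We call $k$ \emph{elementary} if $k(y,x) = u(y)\overline{v(x)}a$, where
$u,v\in L^2(X)$ and $a\in A$. In this case
$T_k = (\langle\,\cdot\,,v\rangle u)\otimes a$. The elementary kernels span a
dense subspace of $L^2(X\times X,A)$, so the operators $T_k$ with
$k\in L^2(X\times X,A)$ form a dense subspace of $\cl K\otimes A$. We record a
standard consequence.

\begin{lemma}\label{l_rep}
Let $\rho$ be a *-representation of $A$ on a separable Hilbert space and let
$k\in L^2(X\times X,A)$. Then $T_{\rho\circ k} = (\id\otimes\rho)(T_k)$. Hence
$\|T_{\rho\circ k}\|\leq\|T_k\|$, with equality if $\rho$ is faithful.
\end{lemma}
\begin{proof}
Both sides of the identity are linear and continuous in $k$, and they agree on
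elementary kernels. The map $\id\otimes\rho$ is a *-homomorphism on
$\cl K\otimes A$, and it is injective if $\rho$ is.
\end{proof}

A $CB(A)$-valued function $\nph$ is called \emph{pointwise measurable} if
$\sup_z\|\nph(z)\| < \infty$ and $z\mapsto\nph(z)(a)$ is measurable for each
$a\in A$. Approximation by simple functions shows that
$z\mapsto\nph(z)(h(z))$ is then measurable for each measurable $A$-valued
function $h$. In particular, a pointwise measurable $\nph$ on $X\times X$ acts
boundedly on $L^2(X\times X,A)$ by
$$(\nph\cdot k)(y,x) = \nph(x,y)(k(y,x)).$$

\begin{definition}[\cite{mtt}]\label{d_schur}
A pointwise measurable function $\nph : X\times X\to CB(A)$ is a
\emph{Schur $A$-multiplier} if there is a constant $c$ such that
$$\|T_{\nph\cdot k}\|\leq c\,\|T_k\|,
\qquad k\in L^2(X\times X,M_m(A)),\ m\in\bb N.$$
The least such $c$ is denoted by $\|\nph\|_{\Sch}$.
\end{definition}

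The operator with kernel $[k^{p,q}]_{p,q=1}^m$ is the matrix
$[T_{k^{p,q}}]_{p,q=1}^m$. The definition therefore says that
$S_\nph : T_k\mapsto T_{\nph\cdot k}$ extends to a completely bounded map on
$\cl K\otimes A$, and $\|\nph\|_{\Sch} = \|S_\nph\|_{\cb}$.

\section{Transference of Herz-Schur multipliers}\label{s_tr}

{\it In this section, $G$ is a second countable locally compact group and
$\alpha$ is a point-norm continuous action of $G$ on $A$.}
Integrals are taken with respect to left Haar measure. The modular function
$\Delta$ enters through the substitution rules (see
\cite[Section 2.4]{folland})
\begin{align}
\int h(t)\,dt &= \Delta(s)\int h(rs)\,dr, \qquad s\in G,\label{eq_sub1}\\
\int h(r)\,dr &= \int h(ts^{-1})\,\Delta(s)^{-1}\,ds, \qquad t\in G.
\label{eq_sub2}
\end{align}

On $\cl H = L^2(G,H)$, consider the faithful *-representation $\pi$ of $A$ and
the strongly continuous unitary representation $\lambda$ of $G$ given by
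$$(\pi(a)\xi)(t) = \alpha_t^{-1}(a)\xi(t),
\qquad (\lambda_r\xi)(t) = \xi(r^{-1}t).$$
They satisfy $\lambda_t\pi(a) = \pi(\alpha_t(a))\lambda_t$. For
$f\in L^1(G,A)$, the weak integral
$$\Lambda(f) = \int\pi(f(r))\lambda_r\,dr$$
has norm at most $\|f\|_1$, and the closure of $\Lambda(L^1(G,A))$ is the
reduced crossed product. If $F : G\to CB(A)$ is pointwise measurable then $F$
acts boundedly on $L^1(G,A)$ by $(F\cdot f)(r) = F(r)(f(r))$, and the function
$\cl N(F)$ defined in (\ref{eq_N}) is pointwise measurable.

\begin{definition}[\cite{mtt}]\label{d_hs}
A pointwise measurable function $F : G\to CB(A)$ is a
\emph{Herz-Schur $(A,G,\alpha)$-multiplier} if there is a constant $c$ such
that
$$\|\Lambda(F\cdot f)\|\leq c\,\|\Lambda(f)\|,
\qquad f\in L^1(G,M_m(A)),\ m\in\bb N.$$
The least such $c$ is denoted by $\|F\|_{\mm}$.
\end{definition}

Here $\Lambda([f^{p,q}]) = [\Lambda(f^{p,q})]$; this is also the map $\Lambda$
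of the system $(M_m(A),G,\alpha)$. Thus $\|F\|_{\mm}$ is the completely bounded
norm of $S_F : \Lambda(f)\mapsto\Lambda(F\cdot f)$. The definition in
\cite{mtt} is phrased in the universal representation of $A$, which makes no
difference, as the reduced crossed product does not depend on the choice of a
faithful representation \cite[Theorem 7.7.5]{ped}.

The next two lemmas express each of the norms $\|T_k\|$ and $\|\Lambda(f)\|$
through norms of the other kind. Fix an orthonormal basis $e_1,e_2,\dots$ of
$L^2(G)$.

\begin{lemma}\label{l_entries}
For $k\in L^2(G\times G,A)$, the formula
$$k_{i,j}(r) = \int\overline{e_i(rs)}\,e_j(s)\,
\alpha_{rs}(k(rs,s))\,\Delta(s)\,ds$$
defines elements $k_{i,j}$ of $L^1(G,A)$, and
$$\|T_k\| = \sup_n\big\|[\Lambda(k_{i,j})]_{i,j=1}^n\big\|.$$
Moreover, $(\cl N(F)\cdot k)_{i,j} = F\cdot k_{i,j}$ for every pointwise
measurable function $F : G\to CB(A)$.
\end{lemma}
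\begin{proof}
By the Cauchy-Schwarz inequality,
$(t,s)\mapsto\overline{e_i(t)}e_j(s)\alpha_t(k(t,s))$ is integrable on
$G\times G$. By (\ref{eq_sub1}) and Fubini's Theorem, $k_{i,j}(r)$ exists as a
Bochner integral for almost all $r$, and $k_{i,j}\in L^1(G,A)$.

Let $U$ be the unitary on $L^2(G,\cl H) = L^2(G)\otimes\cl H$ given by
$(U\zeta)(s) = \lambda_s^*(\zeta(s))$. For $\xi,\eta\in\cl H$, covariance and
the substitution $t = rs$ give
\begin{align*}
\big\langle T_{\pi\circ k}U(e_j\otimes\xi),U(e_i\otimes\eta)\big\rangle
&= \iint\overline{e_i(t)}e_j(s)
\big\langle\lambda_t\pi(k(t,s))\lambda_s^*\xi,\eta\big\rangle\,dt\,ds\\
&= \iint\overline{e_i(t)}e_j(s)
\big\langle\pi(\alpha_t(k(t,s)))\lambda_{ts^{-1}}\xi,\eta\big\rangle\,dt\,ds\\
&= \int\big\langle\pi(k_{i,j}(r))\lambda_r\xi,\eta\big\rangle\,dr.
\end{align*}
Thus $[\Lambda(k_{i,j})]_{i,j}$ is the matrix of $U^*T_{\pi\circ k}U$ with
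respect to the basis $(e_i)$. The supremum of the norms of its finite corners
is $\|T_{\pi\circ k}\|$, which equals $\|T_k\|$ by Lemma \ref{l_rep}.

Finally, by (\ref{eq_N}),
$$\alpha_{rs}\big((\cl N(F)\cdot k)(rs,s)\big)
= F(r)\big(\alpha_{rs}(k(rs,s))\big),$$
and the bounded operator $F(r)$ commutes with the Bochner integral over $s$.
\end{proof}

\begin{lemma}\label{l_trunc}
For a bounded function $f\in L^1(G,A)$ and a compact set $C\subseteq G$, the
formula
$$f_C(t,s) = \chi_C(t)\chi_C(s)\,\Delta(s)^{-1}\alpha_t^{-1}(f(ts^{-1}))$$
defines an element $f_C$ of $L^2(G\times G,A)$, and
$$\|\Lambda(f)\| = \sup_C\|T_{f_C}\|.$$
Moreover, $(F\cdot f)_C = \cl N(F)\cdot f_C$ for every pointwise measurable
function $F : G\to CB(A)$.
\end{lemma}
\begin{proof}
The function $f_C$ is bounded, measurable and compactly supported. For
$\xi,\eta\in\cl H$, Fubini's Theorem and (\ref{eq_sub2}) give
\begin{align*}
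\langle\Lambda(f)\xi,\eta\rangle
&= \iint\big\langle\alpha_t^{-1}(f(r))\xi(r^{-1}t),\eta(t)\big\rangle\,dr\,dt\\
&= \iint\Delta(s)^{-1}
\big\langle\alpha_t^{-1}(f(ts^{-1}))\xi(s),\eta(t)\big\rangle\,ds\,dt.
\end{align*}
Hence $T_{f_C} = P_C\Lambda(f)P_C$, where $P_C$ is the projection onto
$L^2(C,H)$. These projections increase to the identity, which gives the norm
formula. The last assertion is immediate from (\ref{eq_N}).
\end{proof}

\begin{theorem}\label{th_tr}
For a pointwise measurable function $F : G\to CB(A)$, the following are
equivalent:

(i) \ $F$ is a Herz-Schur $(A,G,\alpha)$-multiplier;

(ii) $\cl N(F)$ is a Schur $A$-multiplier.

\noindent In this case, $\|\cl N(F)\|_{\Sch} = \|F\|_{\mm}$.
\end{theorem}
\begin{proof}
Let $m\in\bb N$. We apply the two lemmas to the system $(M_m(A),G,\alpha)$.

(i)$\Rightarrow$(ii)
If $k\in L^2(G\times G,M_m(A))$ then, by Lemma \ref{l_entries},
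\begin{align*}
\|T_{\cl N(F)\cdot k}\|
&= \sup_n\big\|[\Lambda(F\cdot k_{i,j})]_{i,j=1}^n\big\|\\
&\leq \|F\|_{\mm}\sup_n\big\|[\Lambda(k_{i,j})]_{i,j=1}^n\big\|
= \|F\|_{\mm}\|T_k\|.
\end{align*}

(ii)$\Rightarrow$(i)
If $f\in L^1(G,M_m(A))$ is bounded then so is $F\cdot f$ and, by Lemma
\ref{l_trunc},
$$\|\Lambda(F\cdot f)\| = \sup_C\|T_{\cl N(F)\cdot f_C}\|
\leq\|\cl N(F)\|_{\Sch}\sup_C\|T_{f_C}\|
= \|\cl N(F)\|_{\Sch}\|\Lambda(f)\|.$$
The first and last terms are $L^1$-continuous in $f$, so the inequality between
them holds for all $f\in L^1(G,M_m(A))$.

The two estimates together give the equality of the norms.
\end{proof}

It remains to determine the range of $\cl N$. For $g\in G$, let $R_g$ be the
unitary on $L^2(G)$ given by $(R_gv)(s) = \Delta(g)^{1/2}v(sg)$, and let
$\tilde\alpha_g$ be the automorphism $({\rm Ad}\,R_g)\otimes\alpha_g$ of
$\cl K\otimes A$. Following \cite{mtt}, we call a Schur $A$-multiplier
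$\nph : G\times G\to CB(A)$ \emph{invariant} if
$S_\nph\circ\tilde\alpha_g = \tilde\alpha_g\circ S_\nph$ for all $g\in G$.
Multipliers that agree almost everywhere are identified.

\begin{lemma}\label{l_inv}
A Schur $A$-multiplier $\nph : G\times G\to CB(A)$ is invariant if and only if,
for each $g\in G$, the identity
\begin{equation}\label{eq_inv}
\nph(sg,tg) = \alpha_g^{-1}\circ\nph(s,t)\circ\alpha_g
\end{equation}
holds for almost all $(s,t)$.
\end{lemma}
\begin{proof}
Set $k^g(t,s) = \Delta(g)\alpha_g(k(tg,sg))$. The map $k\mapsto k^g$ is a
linear isometry of $L^2(G\times G,A)$. The identity
$\tilde\alpha_g(T_k) = T_{k^g}$ is clear for elementary kernels, and so holds
for all $k$. Thus $S_\nph$ commutes with $\tilde\alpha_g$ if and only if
$\nph\cdot k^g = (\nph\cdot k)^g$ for every $k$, that is,
$$\nph(s,t)\big(\alpha_g(k(tg,sg))\big)
= \alpha_g\big(\nph(sg,tg)(k(tg,sg))\big)
\quad\mbox{almost everywhere}.$$
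This follows from (\ref{eq_inv}). For the converse, take $k = w\otimes a$,
where $w\in L^2(G\times G)$ vanishes nowhere and $a$ runs through a countable
dense subset of $A$.
\end{proof}

\begin{theorem}\label{th_inv}
The correspondence $F\mapsto\cl N(F)$ maps the Herz-Schur
$(A,G,\alpha)$-multipliers linearly and isometrically onto the invariant Schur
$A$-multipliers.
\end{theorem}
\begin{proof}
By (\ref{eq_N}), every function of the form $\cl N(F)$ satisfies
(\ref{eq_inv}) for all $s,t,g\in G$. In view of Theorem \ref{th_tr} and Lemma
\ref{l_inv}, only surjectivity needs proof.

Let $\nph$ be invariant. The set of triples $(s,t,g)$ at which (\ref{eq_inv})
fails is measurable, because the identity can be tested on a countable dense
subset of $A$. It is null by Lemma \ref{l_inv} and Fubini's Theorem. Hence
there exists $t_0\in G$ such that (\ref{eq_inv}) holds at $(s,t_0,g)$ for
almost all $(s,g)$. Define
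$$F(r) = \alpha_{t_0}\circ\nph(r^{-1}t_0,t_0)\circ\alpha_{t_0}^{-1},
\qquad r\in G.$$
Then $F : G\to CB(A)$ is pointwise measurable, and
$\cl N(F)(s,t_0) = \nph(s,t_0)$ for every $s$. Applying (\ref{eq_inv}) to
$\nph$ and to $\cl N(F)$, we obtain
$$\nph(sg,t_0g) = \alpha_g^{-1}\circ\nph(s,t_0)\circ\alpha_g
= \cl N(F)(sg,t_0g)$$
for almost all $(s,g)$. Left and right translations preserve null sets, so
$\nph = \cl N(F)$ almost everywhere by Fubini's Theorem. By Theorem
\ref{th_tr}, $F$ is a Herz-Schur multiplier.
\end{proof}

\begin{remark}\rm
{\bf (i)} If $G$ is discrete and the basis consists of the point masses, the
matrix in Lemma \ref{l_entries} is
$[\pi(\alpha_t(k(t,s)))\lambda_{ts^{-1}}]_{t,s\in G}$. For $A = \bb C$, this is
the matrix recalled in the Introduction.

\smallskip

\noindent {\bf (ii)} We have required pointwise measurable functions to be
bounded in the operator norm. Theorems \ref{th_tr} and \ref{th_inv} hold with
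the same proofs if boundedness in the completely bounded norm is required
instead, since $\|\cl N(F)(s,t)\|_{\cb} = \|F(ts^{-1})\|_{\cb}$ and, in the last
proof, $\|F(r)\|_{\cb} = \|\nph(r^{-1}t_0,t_0)\|_{\cb}$.
\end{remark}

\section{Factorisation of Schur $A$-multipliers}\label{s_fact}

The proof of transference is now complete. For the reader who also wants the
factorisation theorem \cite[Theorem 2.6]{mtt}, we add a short proof of it. The
first step is the dilation used in \cite{mtt}. The subsequent reduction by
projections is replaced by the familiar device of averaging over an abelian
unitary group. We rely on three classical results.

\smallskip

(a) (Haagerup-Paulsen-Wittstock; see \cite[Theorem B.7]{bo}.) If $B$ is a
C*-algebra and $\Phi : B\to\cl B(E)$ is completely bounded, then
$\Phi = W^*\theta(\cdot)V$ for a *-representation $\theta$ of $B$ on a Hilbert
space $L$ and operators $V,W : E\to L$ with $\|V\|\|W\| = \|\Phi\|_{\cb}$.
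Compressing to the closed span of $\theta(B)VE$ makes $\theta$ non-degenerate,
and makes $L$ separable if $B$ and $E$ are.

(b) (Markov-Kakutani; see \cite[Theorem V.10.1]{conway}.) A commuting family of
continuous affine self-maps of a non-empty compact convex subset of a Hausdorff
locally convex space has a common fixed point.

(c) (See \cite[Theorem IV.7.10]{tak}.) Let $K$ be a separable Hilbert space.
A bounded operator $V : L^2(X,H)\to L^2(X,K)$ that intertwines the
multiplication operators $M_u$, $u\in L^\infty(X)$, acts by
$(V\xi)(x) = V(x)\xi(x)$ for some $V(\cdot)\in L^\infty(X,\cl B(H,K))$ of the
same norm. Here $L^\infty(X,\cl B(H,K))$ consists of the essentially bounded
functions with measurable matrix coefficients.

\smallskip

Let $X$ and $Y$ be standard measure spaces. We consider bounded functions
$\nph$ on $X\times Y$ whose values are completely bounded maps from $A$ into
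$\cl B(H)$, and for which $\nph(\cdot,\cdot)(a)$ has measurable matrix
coefficients for each $a\in A$. Definition \ref{d_schur} applies to them
unchanged, with kernels defined on $Y\times X$.

\begin{theorem}\label{th_fact}
For $\nph$ as above, the following are equivalent:

(i) \ $\nph$ is a Schur $A$-multiplier;

(ii) for some non-degenerate *-representation $\rho$ of $A$ on a separable
Hilbert space $K$, and some $V\in L^\infty(X,\cl B(H,K))$ and
$W\in L^\infty(Y,\cl B(H,K))$, the identity
$\nph(x,y)(a) = W(y)^*\rho(a)V(x)$ holds almost everywhere for each $a\in A$.

\noindent In this case, $\|\nph\|_{\Sch}$ is the least possible value of
$\|V\|_\infty\|W\|_\infty$.
\end{theorem}
\begin{proof}
Let $Z = X\sqcup Y$ and extend $\nph$ by zero to $Z\times Z$. The new map
$S_\nph$ is the old one applied to a corner, so it has the same completely
bounded norm. A factorisation as in (ii) can be extended by zero or restricted.
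We may therefore assume that $X = Y$.

(ii)$\Rightarrow$(i)
As $A$ is separable, the exceptional null set can be chosen independently of
$a$. Hence
\begin{equation}\label{eq_fact}
T_{\nph\cdot k} = W^*T_{\rho\circ k}V, \qquad k\in L^2(X\times X,A).
\end{equation}
By Lemma \ref{l_rep}, $S_\nph = W^*(\id\otimes\rho)(\cdot)V$, and so
$\|\nph\|_{\Sch}\leq\|V\|_\infty\|W\|_\infty$.

(i)$\Rightarrow$(ii)
Apply (a) to $S_\nph$ on $\cl K\otimes A$. The representation $\theta$ is the
product of commuting non-degenerate representations of $\cl K$ and $A$
\cite[Lemma IV.4.1]{tak}. The former is a multiple of the identity
representation, so we may take it to be $b\mapsto b\otimes I$ on
$L = L^2(X)\otimes K$. The latter then has the form $a\mapsto I\otimes\rho(a)$.
Thus $\theta = \id\otimes\rho$, and (\ref{eq_fact}) holds for operators
$V,W : L^2(X,H)\to L^2(X,K)$ with $\|V\|\|W\| = \|\nph\|_{\Sch}$.

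Let $\cl C$ be the set of operators of norm at most $\|V\|$ that can replace
$V$ in (\ref{eq_fact}). It is non-empty, convex and compact in the weak
operator topology. If $V'\in\cl C$ and $u\in L^\infty(X)$ is unimodular, then
(\ref{eq_fact}), applied to the kernel $k(y,x)u(x)$, reads
$$T_{\nph\cdot k}M_u = W^*T_{\rho\circ k}M_uV'.$$
Hence $M_uV'M_u^*\in\cl C$. By (b), we may assume that $V$ intertwines all such
$M_u$. Keeping this $V$ and using the kernels $\overline{u(y)}k(y,x)$, we
arrange the same for $W$, again without increasing its norm.

The unimodular functions span $L^\infty(X)$, so (c) applies to $V$ and $W$. The
right hand side of (\ref{eq_fact}) therefore has kernel
$W(y)^*\rho(k(y,x))V(x)$. Comparing kernels for $k = w\otimes a$, where
$w\in L^2(X\times X)$ vanishes nowhere, we obtain (ii) with
$\|V\|_\infty\|W\|_\infty\leq\|\nph\|_{\Sch}$.
\end{proof}

\end{document}
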